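\documentclass[preprint,11pt,a4paper,leqno]{elsarticle}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{Truncated multipolar $L^p$-Hardy inequalities:\\
strict separation, sharp constants and the complete superquadratic phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify attainment and criticality for the truncated multipolar $L^p$-Hardy weights of Jin, Shen and Tang, for every $2<p<n$, every pole configuration, and all pole weights. The interval of concentration at infinity always ends strictly before a pole becomes the cheapest concentration site. This settles their strict-separation problem and removes the hypothesis from their superquadratic theorem. The attained parameters form a single nonempty interval, followed by at most one interval of concentration at the heaviest poles. At each transition the optimal operator is critical with a ground state of infinite energy. If one pole carries weight at least $(p-1)/p$, we obtain a sharp Hardy inequality with an explicit constant, and this bound on the weight cannot be lowered. We also prove that a strict concentration gap is necessary for attainment when $1<p<2$, so the gap criterion holds for all $1<p<n$. The proofs use Pohozaev-type flux identities, Hermite interpolation, explicit vector fields, and monotone barriers.
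\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

A minimizing sequence for a multipolar Hardy quotient may converge, escape to infinity, or collapse onto a pole. The costs of the last two alternatives are local and explicit, while the comparison with the first involves the whole configuration. We show that, for a natural family of weights with $p>2$, the three behaviors always appear in the same order.

The local costs come from the one-pole inequality
\[
\int_{\R^n}|\nabla u|^p\,dx\ge H\int_{\R^n}\frac{|u|^p}{|x|^p}\,dx,
\qquad h:=\frac{n-p}{p},\quad H:=h^p,
\]
where $1<p<n$ and $H$ is the best constant. For several poles and $p=2$, see \cite{FMT,BDE,CZ,HY,JTYS}. Cazacu and Rugin\u{a} \cite{CR} treated two equal poles in $L^p$. Jin, Shen and Tang \cite{JST} extended their potential to arbitrary poles and weights and classified its criticality. They then deleted an angular interaction term and studied the remaining \emph{truncated} potential. For $p>2$ they left open universal strict separation, criticality at a coincident endpoint, and the structure of the pole-dominated phases. For $p<2$ they proved only one direction of their attainment criterion. We resolve these four points.

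\subsection{The truncated problem and the known results}

Let $n\ge3$, $1<p<n$, and $m\ge2$. Fix distinct poles $a_1,\dots,a_m\in\R^n$ and weights $\mu_\alpha>0$ with sum one. Poles of weight zero do not affect the potential and are omitted. Put
\[
q:=\max_\alpha\mu_\alpha,\qquad
\Omega:=\R^n\setminus\{a_1,\dots,a_m\},\qquad
z_\alpha:=\frac{x-a_\alpha}{|x-a_\alpha|^2},
\]
and
\[
v:=\sum_\alpha\mu_\alpha z_\alpha,\quad
S:=\sum_\alpha\mu_\alpha|z_\alpha|^2,\quad
P:=|v|^p,\quad G:=|v|^{p-2}(S-|v|^2).
\]
With $s_{\max}:=(n-p)/(p-1)$ and $g(s):=s^{p-1}(n-p-(p-1)s)$, the truncated potential is
\begin{equation}\label{eq:W}
W_s:=g(s)P+(n-p)s^{p-1}G,\qquad h\le s\le s_{\max}.
\end{equation}
Its best constant and its concentration threshold are
\[
C_*(s):=\inf_{0\ne u\in D^{1,p}}\frac{\int|\nabla u|^p}{\int W_s|u|^p},
\qquad
\Lambda(s):=\frac{H}{\max\{g(s),\max_\alpha g(s\mu_\alpha)\}}.
\]
Here $D^{1,p}$ is the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla u\|_{L^p}$. The numbers $H/g(s)$ and $H/g(s\mu_\alpha)$ are the \emph{costs} of infinity and of $a_\alpha$.

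We write $\cQ_Z[u]:=\int|\nabla u|^p-\int Z|u|^p$. A nonnegative form is \emph{subcritical} if it dominates $\int\varrho|u|^p$ on $C_c^\infty(\R^n)$ for some continuous $\varrho\ge0$, $\varrho\not\equiv0$, and \emph{critical} otherwise. The \emph{optimal operator} is the one associated with $Z=C_*(s)W_s$.

We shall use the following results of \cite{JST}.
\begin{enumerate}[({K}1)]
\item \cite[Section~1.2 and Lemma~4.3]{JST} One has $0<C_*\le\Lambda$. In particular, $\int(P+G)|u|^p\le C\int|\nabla u|^p$.

\item \cite[Theorem~1.2]{JST} If $C_*<\Lambda$, then $C_*$ is attained and normalized minimizing sequences are relatively compact in $D^{1,p}$. Whenever $C_*$ is attained, there is a positive minimizer, it solves $-\Delta_pu=C_*W_su^{p-1}$ in $\mathcal D'(\R^n)$, and the optimal operator is critical. If $p\ge2$ and $C_*=\Lambda$, there is no minimizer, and the weighted mass of a minimizing sequence goes entirely to ends of cost $\Lambda$.

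\item \cite[Theorem~1.5 and Proposition~5.4]{JST} Let $p>2$ and
\begin{equation}\label{eq:sinfty}
s_\infty:=s_{\max}\frac{1-q^{p-1}}{1-q^p},\qquad
c:=\frac{1-q^p}{q^{p-1}(1-q)}.
\end{equation}
There is a number $s_c$ with $h<s_c\le s_\infty<\min\{s_{\max},h/q\}$ such that $C_*=\Lambda=H/g(s)$ on $[h,s_c]$, and the optimal operator is subcritical on $[h,s_c)$. \emph{If} $s_c<s_\infty$, then $C_*<\Lambda$ on $(s_c,s_\infty]$, and at $s_c$ the optimal operator is critical with a ground state outside $D^{1,p}$. The inequality $s_c<s_\infty$ holds if
\begin{equation}\label{eq:easy}
(n-p)(c-p)>2p(p-2).
\end{equation}

\item \cite[Lemma~4.6(i)]{JST} Let $p\ge2$, and let $Z$ be locally bounded in a punctured ball about $a$, with $Z\ge H|x-a|^{-p}-C|x-a|^{1-p}$. A positive continuous solution of $-\Delta_pu=Zu^{p-1}$ there does not extend to a function in $D^{1,p}$.
\end{enumerate}

\subsection{Universal strict separation}

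At $s=s_\infty$ the heaviest pole and infinity have the same cost. The question is whether concentration at infinity can persist up to that value.

\begin{theorem}[Strict separation for all data]\label{thm:sep}
For every $2<p<n$, every pole configuration, and all weights, $s_c<s_\infty$.
\end{theorem}

Thus the conditional statements in (K3) always apply, and a coincident endpoint never occurs. Apart from \eqref{eq:easy}, separation was known for two poles and in three perturbative regimes: $p$ near $n$, weights near a vertex of the simplex, and nearly bipolar clusters \cite[Propositions~5.8 and~5.9]{JST}. We use the same single-pole test function as \cite{JST}. The new step is a pointwise lower bound for the resulting integrand in terms of divergences whose fluxes do not depend on the positions of the poles.

\subsection{A sharp inequality with a dominant pole}

At $s=s_{\max}$ the potential is a multiple of $G$. For $p=2$ this is the weight of Cazacu--Zuazua \cite{CZ} and Huang--Ye \cite{HY}.

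\begin{theorem}[Explicit sharp constant and its exact range]\label{thm:sharp}
Let $2<p<n$ and $q\ge(p-1)/p$. For every pole configuration,
\begin{equation}\label{eq:sharp}
\int_{\R^n}|\nabla u|^p\,dx\ge\frac{H}{q^{p-1}(1-q)}\int_{\R^n}G|u|^p\,dx,
\qquad u\in D^{1,p}.
\end{equation}
The constant is sharp and not attained, and the associated form is subcritical. For every $q\in(0,(p-1)/p)$ there are poles and weights, with maximal weight $q$, for which \eqref{eq:sharp} fails.
\end{theorem}

The borderline case $q=(p-1)/p$ is contained in \cite[Proposition~5.10]{JST}. For two poles and $\bar a=(1-q)a_1+qa_2$, the inequality reads
\[
\int_{\R^n}|\nabla u|^p\,dx\ge q^{2-p}\Bigl(\frac{n-p}{p}\Bigr)^p
\int_{\R^n}\frac{|a_1-a_2|^2|x-\bar a|^{p-2}}{|x-a_1|^p|x-a_2|^p}|u|^p\,dx.
\]

\subsection{The complete superquadratic phase diagram}

The preceding theorems control the two ends of $[s_\infty,s_{\max}]$. Together they give our main result.

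\begin{theorem}[Concentration and compactness phases]\label{thm:phases}
Let $2<p<n$, with arbitrary poles and weights. There is a number $s_*$ such that
\[
h<s_c<s_\infty<s_*<h/q
\]
and the following assertions hold for $s\in[h,s_{\max}]$.
\begin{enumerate}[(i)]
\item If $s\le s_c$, then $C_*(s)=\Lambda(s)=H/g(s)$ is not attained.
\item If $s_c<s<s_*$, then $C_*(s)<\Lambda(s)$. A positive minimizer exists, normalized minimizing sequences are relatively compact, and the optimal operator is critical.
\item If $s\ge s_*$, then $C_*(s)=\Lambda(s)=H/g(sq)$ is not attained, and minimizing sequences concentrate at the poles of weight $q$.
\item The optimal operator is subcritical for $s<s_c$ and for $s>s_*$. At $s=s_c$, and at $s=s_*$ if $s_*\le s_{\max}$, it is critical with a ground state outside $D^{1,p}$.
\end{enumerate}
If $q\ge(p-1)/p$, then $s_*<s_{\max}$. For every smaller $q$ there are data with $s_*>s_{\max}$.
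\end{theorem}

Assertion (i) and subcriticality below $s_c$ are due to \cite{JST}. That paper obtains (ii) up to an unspecified point beyond $s_\infty$, assuming separation, and (iii) near $h/q$, assuming $q\ge(p-1)/p$. Theorem~\ref{thm:phases} covers all parameters; see Table~\ref{tab:phases}. In particular, $C_*(s)=H/g(sq)$ whenever $sq\ge h$, independently of the positions of the poles.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\hline
Parameter & Best constant & Attained & Optimal operator\\
\hline
$s<s_c$ & $H/g(s)$ & No & Subcritical\\
$s=s_c$ & $H/g(s)$ & No & Critical\\
$s_c<s<s_*$ & $C_*<\Lambda$ & Yes & Critical\\
$s=s_*$ & $H/g(sq)$ & No & Critical\\
$s>s_*$ & $H/g(sq)$ & No & Subcritical\\
\hline
\end{tabular}
\caption{The phases for $2<p<n$ and $h\le s\le s_{\max}$. The first three rows always occur.}
\label{tab:phases}
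\end{table}

\subsection{The attainment criterion for all exponents}

\begin{theorem}[Attainment is equivalent to a strict gap]\label{thm:gap}
For every $1<p<n$ and $s\in[h,s_{\max}]$, the constant $C_*(s)$ is attained in $D^{1,p}$ if and only if $C_*(s)<\Lambda(s)$.
\end{theorem}

The new part is necessity for $p<2$. For Hardy inequalities with the distance to a boundary, criteria of this type go back to \cite{MMP,MS}; see also \cite{LP,DPD}. Our proof follows the comparison strategy of those papers and of \cite{JST}, with barriers suited to the singular range.

\paragraph{Scope and organization}
We do not compute $s_c$, $s_*$, or the value of $C_*$ between them. The subquadratic coexistence problem for $s>mh$, also raised in \cite{JST}, is not treated. Section~\ref{sec:div} contains the divergence identities. Sections~\ref{sec:sep}--\ref{sec:sub} prove Theorems~\ref{thm:sep}--\ref{thm:gap}, in that order.

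\section{Divergence identities centered at a pole}\label{sec:div}

We take $a_1=0$ and $\mu_1=q$, and write $d:=p-2$ and $p':=p/(p-1)$. Since points have zero $p$-capacity, $C_c^\infty(\Omega)$ is dense in $D^{1,p}$. By (K1), it suffices to prove our inequalities on this class. The field $v$ is real analytic and nontrivial in $\Omega$, so its zero set is negligible.

\subsection{Scaled variables}

Put $r=|x|$, $\theta=x/r$, and
\[
\zeta_\alpha:=rz_\alpha,\qquad N:=rv,\qquad t:=|N|,\qquad
\xi:=N\cdot\theta,\qquad \e:=N/t.
\]
Thus $\zeta_1=\theta$. Introduce the quadratic form
\[
Y(\eta):=\sum_\alpha\mu_\alpha(\zeta_\alpha\cdot\eta)\bigl((\zeta_\alpha-\theta)\cdot\eta\bigr),
\qquad E:=\tr Y=r^2S-\xi,
\]
and set
\[
Y_\parallel:=Y(\theta),\qquad Y_\perp:=E-Y(\theta),\qquad T:=E-Y(\e).
\]
Expanding the definitions gives
\[
Y_\perp=\sum_\alpha\mu_\alpha\bigl(|\zeta_\alpha|^2-(\zeta_\alpha\cdot\theta)^2\bigr)\ge0,
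\qquad
T=\sum_\alpha\mu_\alpha\bigl(|\zeta_\alpha|^2-(\zeta_\alpha\cdot\e)^2\bigr)\ge0.
\]
Moreover, $T>0$ off the line through $a_1$ and $a_2$.

The selected pole enters through a variance decomposition. Let
\[
w:=\sum_{\alpha\ge2}\frac{\mu_\alpha}{1-q}\zeta_\alpha,\qquad
\Gamma(\eta):=\sum_{\alpha\ge2}\mu_\alpha\bigl((\zeta_\alpha-w)\cdot\eta\bigr)^2\ge0.
\]
Then $N=q\theta+(1-q)w$, and
\begin{align}
Y(\eta)&=\Gamma(\eta)+\frac{((N-\theta)\cdot\eta)((N-q\theta)\cdot\eta)}{1-q},\label{eq:Ysplit}\\
r^2S-t^2&=\tr\Gamma+\frac{q}{1-q}|N-\theta|^2.\label{eq:var}
\end{align}

\subsection{Divergences and fluxes}

For a vector field $X$ and a function $f$ on $\Omega$, define
\[
\cD X:=r^n\dv(r^{1-n}X),\qquad
\cI[f]:=\frac1{|\mathbb S^{n-1}|}\int_{\R^n}f\,\frac{dx}{r^n}.
\]
The last identity in the next lemma is of Pohozaev type; compare \cite{PS}.

\begin{lemma}[Three divergence formulas]\label{lem:div}
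Let $f\in C^1(\R)$, $\varphi\in C^1(0,\infty)$, and $\Psi'(t)=t\varphi(t)$. Where $N\ne0$,
\begin{align}
\cD[f(\xi)\theta]&=f'(\xi)(Y_\perp-Y_\parallel),\label{eq:D1}\\
\cD[\varphi(t)N]&=\bigl((n-2)\varphi-t\varphi'\bigr)E+2t\varphi'T,\label{eq:D2}\\
\cD[\xi\varphi(t)N-\Psi(t)\theta]&=\xi\,\cD[\varphi(t)N].\label{eq:D3}
\end{align}
\end{lemma}

\begin{proof}
We have $Dv=SI-2\sum_\alpha\mu_\alpha z_\alpha\otimes z_\alpha$. Hence $\cD N=(n-2)E$, while $\cD\theta=0$. Identify $Y$ with its symmetric matrix and put $K=EI-2Y$. Differentiating $\xi=x\cdot v$ and $t^2=r^2|v|^2$ gives
\begin{align*}
r\nabla\xi&=N+r^2S\theta-2\sum_\alpha\mu_\alpha(\zeta_\alpha\cdot\theta)\zeta_\alpha=K\theta,\\
tr\nabla t&=t^2\theta+r^2SN-2\sum_\alpha\mu_\alpha(\zeta_\alpha\cdot N)\zeta_\alpha=KN.
\end{align*}
Now apply $\cD[fX]=f\cD X+r\nabla f\cdot X$. The relations $\theta\cdot K\theta=Y_\perp-Y_\parallel$ and $\e\cdot K\e=2T-E$ give the first two formulas. In the third, the terms $\varphi K\theta\cdot N$ and $-\varphi KN\cdot\theta$ cancel by symmetry of $K$.
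\end{proof}

\begin{lemma}[Flux identities]\label{lem:flux}
Let $X=\mathbf X(N,\theta)$, where $\mathbf X$ is $C^1$ and $\mathbf X(\sigma\theta,\theta)=f(\sigma)\theta$ for $\sigma>0$. Suppose that, for some $0\le j<n-2$,
\[
|X|\le C(1+t)^{j+1},\qquad |\cD X|\le C(1+t)^j\|Y\|.
\]
Then $\cI[\cD X]=f(1)-f(q)$. In particular:
\begin{enumerate}[(i)]
\item For every bounded continuous $\ell$,
\begin{equation}\label{eq:flux1}
\cI[\ell(\xi)(Y_\perp-Y_\parallel)]=\int_q^1\ell,
\qquad
\cI[Y_\perp]=\frac{(n-1)(1-q)}{2(n-2)}.
\end{equation}
\item If $n\ge4$ and $\ell$ is affine, then
\begin{equation}\label{eq:flux2}
\cI\Bigl[\ell(\xi)\Bigl(Y_\parallel+\frac{n-3}{n-1}Y_\perp\Bigr)\Bigr]=0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
At the origin, $N=q\theta+O(r)$ and $Y=O(r)$. At infinity, $N=\theta+O(r^{-1})$ and $Y=O(r^{-1})$. At distance $\rho$ from another pole, $t=O(\rho^{-1})$ and $Y=O(\rho^{-2})$. Thus $r^{-n}\cD X$ is integrable, and the flux through a small sphere about another pole is $O(\rho^{n-2-j})$. The divergence theorem leaves only $f(1)-f(q)$.

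Formula \eqref{eq:D1} gives the first identity in \eqref{eq:flux1}. The choice $X=N$ gives $\cI[E]=(1-q)/(n-2)$, and the second identity follows from $2Y_\perp=E+(Y_\perp-Y_\parallel)$.

If $n\ge4$, we may take $j=1$. The first identity in \eqref{eq:flux1} then holds for affine $\ell$. The fields $N$ and $\xi N-\frac12t^2\theta$ give $(n-2)\cI[\ell(\xi)E]=\int_q^1\ell$. Subtracting these two identities proves \eqref{eq:flux2}.
\end{proof}

\subsection{The vector-field inequality}

We use the standard vector-field method; see \cite{BFT,BDE,HY}. For $\mathbf F\in C^1(\Omega;\R^n)$ and $u\in C_c^\infty(\Omega)$, integration by parts and Young's inequality give
\begin{equation}\label{eq:field}
\int|\nabla u|^p\ge\int\bigl(\dv\mathbf F-(p-1)|\mathbf F|^{p'}\bigr)|u|^p.
\end{equation}
For $\mathbf F=h^{p-1}r^{1-p}X$, the weight on the right is $Hr^{-p}\cV[X]$, where
\begin{equation}\label{eq:V}
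\cV[X]:=1+h^{-1}\cD X-\cB(X),\qquad
\cB(X):=(p-1)|X|^{p'}-pX\cdot\theta+1.
\end{equation}
The function $\cB$ is convex in $X$. Comparing $\sigma^{p'/2}$ with its tangent at $\sigma=1$ shows that
\begin{equation}\label{eq:Bquad}
\cB(X)\le\frac p2|X-\theta|^2\quad(p\ge2),\qquad
\cB(X)\ge\frac p2|X-\theta|^2\quad(p\le2).
\end{equation}

\section{Strict separation for arbitrary configurations}\label{sec:sep}

Let $2<p<n$. By \eqref{eq:W} and \eqref{eq:sinfty},
\[
\frac{H}{g(s_\infty)}W_{s_\infty}=H(P+cG)=Hr^{-p}F,\qquad
F:=t^d\bigl(t^2+c(r^2S-t^2)\bigr).
\]
The function $F-1$ is $O(r)$ at the origin, $O(r^{-1})$ at infinity, and $O(|x-a_\alpha|^{-p})$ at the other poles. Hence $\cI[F-1]$ converges absolutely. Up to normalization, it is the single-pole integral of \cite[Lemma~5.7]{JST}. We prove that it is positive in all cases not covered by \eqref{eq:easy}.

Set
\[
y:=q^{-d},\qquad A:=cq+1-q=2+\frac{y-1}{1-q},\qquad
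\Pi(\sigma):=\frac{(\sigma-1)(\sigma-q)}{1-q},
\]
and let $L$ be the affine function that agrees with $\sigma^{-d}$ at $q$ and $1$:
\[
L(\sigma)=1+(A-2)(1-\sigma)=\frac{\sigma-q+y(1-\sigma)}{1-q}.
\]
Equations \eqref{eq:Ysplit} and \eqref{eq:var} give
\begin{equation}\label{eq:F}
F=t^d\bigl(AE+L(\xi)+(c-A)\tr\Gamma\bigr),\qquad
Y_\parallel=\Pi(\xi)+\Gamma(\theta).
\end{equation}
Indeed, the terms in $t^2$ cancel in
\[
t^2+\frac{cq}{1-q}|N-\theta|^2-\frac{A}{1-q}(N-\theta)\cdot(N-q\theta).
\]
What remains is affine in $\xi$, with values $1$ at $\xi=1$ and $y$ at $\xi=q$. Note that $c-A=(c-1)(1-q)>0$.

\subsection{Hermite interpolation for $p\ge3$}

\begin{lemma}[An affine multiplier]\label{lem:hermite}
If $p\ge3$, there is an affine function $\ell$ such that, for all $\sigma\in\R$,
\begin{equation}\label{eq:hermite}
\ell(\sigma)\Pi(\sigma)\le|\sigma|^d\bigl(A\Pi(\sigma)+L(\sigma)\bigr)-1,
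\qquad \ell(\sigma)\le A|\sigma|^d.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
f(\sigma):=|\sigma|^d\bigl(A\Pi(\sigma)+L(\sigma)\bigr)
=|\sigma|^p+\frac{cq}{1-q}|\sigma|^d(1-\sigma)^2,
\]
so that $f(q)=f(1)=1$. Let $f_0$ be the polynomial of degree at most three with the same values and first derivatives as $|\sigma|^p$ at $q$ and $1$. The second derivative of $|\sigma|^p$ is convex, so its mollifications have nonnegative fourth derivative. The Hermite remainder formula and a passage to the limit give $f_0\le|\sigma|^p$ on $\R$.

Since $d\ge1$, the tangent $f_1(\sigma)=q^{d-1}(q+d(\sigma-q))$ lies below $|\sigma|^d$. Thus $f_0+\frac{cq}{1-q}f_1(\sigma)(1-\sigma)^2$ is a polynomial of degree at most three lying below $f$. It equals $1$ at $q$ and at $1$, and its derivative at $1$ is $p$. It can therefore be written as $1+\ell\Pi$, with $\ell$ affine and $\ell(1)=p$. This proves the first inequality.

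On $(0,q)\cup(1,\infty)$ we have $\Pi>0$, and $\sigma^dL(\sigma)\le1$ by convexity of $\sigma^{-d}$. There the second inequality follows from the first. The first inequality also gives $\ell(0)<0$, so $\ell<0$ on $(-\infty,0]$.

On $[q,1]$ it suffices to prove $\ell\le Af_1$, and this need only be checked at the endpoints. At $q$ it follows by continuity. At $1$ we use $0<f_1(1)\le1$ and
\[
q(1-q)Af_1(1)=q+d(1-q)-q(2q-1)f_1(1).
\]
For $q\ge1/2$ the right side is at least $(1-q)(d+2q)\ge pq(1-q)$. For $q<1/2$ it is at least $(1+d)/2\ge p/4\ge pq(1-q)$. Hence $Af_1(1)\ge p=\ell(1)$.
\end{proof}

\begin{proposition}[Positivity for $p\ge3$]\label{prop:large}
If $3\le p<n$, then $\cI[F-1]>0$.
\end{proposition}

\begin{proof}
Replace $t^d$ by $|\xi|^d$ in \eqref{eq:F}, where it multiplies a positive quantity, and then drop $(c-A)\tr\Gamma$. Since $E=\Pi(\xi)+\Gamma(\theta)+Y_\perp$, Lemma~\ref{lem:hermite} gives
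\[
F-1\ge\ell(\xi)\Pi(\xi)+A|\xi|^d\bigl(\Gamma(\theta)+Y_\perp\bigr)
\ge\ell(\xi)\Bigl(Y_\parallel+\frac{n-3}{n-1}Y_\perp\Bigr).
\]
The first inequality is strict where $t>|\xi|$. This open set is nonempty, as one sees near $a_2$. Since $n\ge4$, \eqref{eq:flux2} completes the proof.
\end{proof}

\subsection{The range $2<p<3$}

Here $0<d<1$, and $\sigma^d$ no longer lies above its tangents. Throughout this subsection we assume that \eqref{eq:easy} fails:
\begin{equation}\label{eq:hard}
(n-p)(c-p)\le2pd.
\end{equation}
Put $b:=(1-q)/q$, and let $\langle\cdot\rangle$ denote the mean over $\sigma\in[1,1/q]$. Direct integration gives
\begin{equation}\label{eq:means}
b=2\langle\sigma-1\rangle,\qquad
A-p=(d+1)\langle\sigma^d-1\rangle,\qquad
c-p=p\langle\sigma^{d+1}-1\rangle.
\end{equation}
Since $\sigma^{d+1}-1\ge(d+1)(\sigma-1)$, condition \eqref{eq:hard} implies
\begin{equation}\label{eq:b}
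(n-p)b\le\frac{4d}{d+1}\le2.
\end{equation}
As $1-d\le n-p$, it follows that
\begin{equation}\label{eq:y}
(1-d)\sqrt y=(1-d)(1+b)^{d/2}\le1-d+\tfrac d2(1-d)b\le1.
\end{equation}

The first step removes the angular dependence of $F$.

\begin{lemma}[Reduction to the radial component]\label{lem:reduction}
Let
\[
X:=\frac1{n-2}\Bigl[(1-d)t^dN+d\Bigl(\xi t^{d-1}N-\frac{t^{d+1}}{d+1}\theta\Bigr)\Bigr].
\]
Then $F\ge A\,\cD X+\xi_+^dL(\xi)$ a.e., and $(n-2)\cI[\cD X]=\int_q^1\sigma^d\,d\sigma$.
\end{lemma}

\begin{proof}
Put $\gamma=\xi/t\in[-1,1]$ and $\varepsilon=(1-d)/(n-2)\in(0,1)$. By \eqref{eq:D2}, \eqref{eq:D3}, and $E=Y(\e)+T$,
\[
\cD X=t^d\Bigl[E-d(1-\gamma)\bigl((1+\varepsilon)Y(\e)+(1-\varepsilon)T\bigr)\Bigr].
\]
The field is homogeneous of degree $d+1>1$ in $N$ and smooth for $N\ne0$, hence $C^1$. Lemma~\ref{lem:flux} with $j=d$ gives its flux.

By \eqref{eq:Ysplit}, $Y(\e)\ge U:=(t-\gamma)(t-q\gamma)/(1-q)$. In view of \eqref{eq:F} and $T\ge0$, it remains to prove
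\begin{equation}\label{eq:angular}
(t^d-\xi_+^d)L(\xi)+A(1+\varepsilon)\,d\,t^d(1-\gamma)U\ge0.
\end{equation}
This is clear unless $U<0$ or $L(\xi)<0$.

Suppose that $U<0$. Then $\gamma>0$ and $\sigma:=t/\gamma\in(q,1)$. Also $\xi=\gamma^2\sigma\le\sigma$ and $|U|=\gamma^2|\Pi(\sigma)|$. Since $L$ decreases, Cauchy--Schwarz gives
\[
L(\xi)\ge L(\sigma)=|\Pi(\sigma)|\Bigl(\frac1{1-\sigma}+\frac y{\sigma-q}\Bigr)
\ge|U|\frac{(1+\sqrt y)^2}{1-q}.
\]
By \eqref{eq:y} and $A(1-q)\le y+1$,
\[
A(1-q)(1+\varepsilon)\le y+1+2(1-d)y\le(1+\sqrt y)^2.
\]
Thus $L(\xi)\ge A(1+\varepsilon)|U|$. Now \eqref{eq:angular} follows from $1-\gamma^d\ge d(1-\gamma)$.

Suppose that $L(\xi)<0$. Then $\xi>1$, $\gamma>0$, and $|L(\xi)|\le A(\xi-1)$. Moreover,
\[
\gamma^2U=\frac{(\xi-\gamma^2)(\xi-q\gamma^2)}{1-q}\ge\xi-1,
\qquad 1-\gamma^d\le\frac{d(1-\gamma)}{\gamma}.
\]
Hence $(t^d-\xi^d)|L(\xi)|\le A\,d\,t^d(1-\gamma)\gamma U$, which proves \eqref{eq:angular}.
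\end{proof}

\begin{lemma}[The radial contribution]\label{lem:radial}
One has
\[
\cI[\xi_+^dL(\xi)-1]\ge(1-q)\Bigl(A-p-\frac{n-1}{2(n-2)}\,b\Bigr).
\]
\end{lemma}

\begin{proof}
The integrand is $O(r)$ at the origin, $O(r^{-1})$ at infinity, and $O(|x-a_\alpha|^{-d-1})$ at the other poles, so the integral converges. For $\sigma>0$,
\[
\sigma^{-d}=\frac{\sin\pi d}{\pi}\int_0^\infty\frac{\lambda^{-d}}{\sigma+\lambda}\,d\lambda.
\]
The function $(\sigma+\lambda)^{-1}$ exceeds its affine interpolant at $q$ and $1$ by the signed amount $(1-q)\Pi(\sigma)/[(\sigma+\lambda)(1+\lambda)(q+\lambda)]$. Integrating and replacing $\lambda$ by $\sigma\lambda$, we get $1-\sigma^dL(\sigma)=\Pi(\sigma)\ell(\sigma)$, where now
\[
\ell(\sigma):=(1-q)\frac{\sin\pi d}{\pi}\int_0^\infty
\frac{\lambda^{-d}\,d\lambda}{(1+\lambda)(1+\sigma\lambda)(q+\sigma\lambda)}.
\]
This function is continuous, positive, and decreasing on $[0,\infty)$, with $\ell(0)=b$. Differentiating $1-\sigma^dL=\Pi\ell$ at $\sigma=1$ gives $\ell(1)=A-p$.

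Extend $\ell$ by the constant $b$ to $\sigma<0$, where $b\Pi(\sigma)\ge1$. Using $Y_\parallel\ge\Pi(\xi)$ and $Y_\perp\ge0$, we obtain
\[
\xi_+^dL(\xi)-1\ge-\ell(\xi)\Pi(\xi)\ge-\ell(\xi)Y_\parallel
\ge\ell(\xi)(Y_\perp-Y_\parallel)-bY_\perp.
\]
The assertion follows from \eqref{eq:flux1} and $\int_q^1\ell\ge(1-q)\ell(1)$.
\end{proof}

\begin{proposition}[Positivity for $2<p<3$]\label{prop:small}
If $2<p<3$ and \eqref{eq:hard} holds, then $\cI[F-1]>0$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be the mean of $\sigma^d$ over $[q,1]$. By Lemmas~\ref{lem:reduction} and~\ref{lem:radial},
\begin{equation}\label{eq:final}
\frac{n-2}{1-q}\,\cI[F-1]\ge A\vartheta+(n-2)(A-p)-\frac{n-1}2b.
\end{equation}

\emph{The case $n\ge4$.} Concavity and \eqref{eq:means} give $\vartheta\ge(1+y^{-1})/2$ and $2(A-p)\ge(d+1)(y-1)$. Therefore
\[
A\vartheta+(n-2)(A-p)\ge p-\frac p2(1-y^{-1})+(d+1)(y-1)\ge p.
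\]
On the other hand, $(n-1)/(n-p)\le3/(2-d)$, so \eqref{eq:b} gives
\[
\frac{n-1}2b\le\frac{6d}{(2-d)(1+d)}\le3d<p.
\]

\emph{The case $n=3$.} We claim that, for $\sigma\ge1$,
\begin{equation}\label{eq:amgm}
2(\sigma-1)\le p(\sigma^d-1)+\frac{p(1-d)}{2d(d+1)}(\sigma^{d+1}-1).
\end{equation}
Both sides vanish at $1$. By the weighted arithmetic--geometric mean inequality, the derivative of the right side is
\[
p\Bigl(d\sigma^{d-1}+(1-d)\frac{\sigma^d}{2d}\Bigr)\ge\frac{p}{(2d)^{1-d}}.
\]
The same inequality gives $(2d)^{1-d}\le3d-2d^2$. This is less than $p/2$, because $4d^2-5d+2>0$. Thus \eqref{eq:amgm} holds.

For $n=3$, condition \eqref{eq:hard} says that $(1-d)\langle\sigma^{d+1}-1\rangle\le2d$. Averaging \eqref{eq:amgm} therefore yields
\[
b\le\frac{p(A-p)+p}{d+1}=A-p+\frac A{d+1}.
\]
Since $\vartheta>1/(d+1)$, the right side of \eqref{eq:final} is positive.
\end{proof}

\subsection{The single-pole test}

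\begin{proof}[Proof of Theorem~\ref{thm:sep}]
If \eqref{eq:easy} holds, apply (K3). Otherwise $\cI[F-1]>0$ by Propositions~\ref{prop:large} and~\ref{prop:small}, and we use the test from \cite[Lemma~5.7]{JST}. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $u_j=r^{-h}\chi(j^{-1}\log r)$,
\[
\frac{\cQ_{H(P+cG)}[u_j]}{|\mathbb S^{n-1}|}
=j\int_\R\bigl(|h\chi-j^{-1}\chi'|^p-H\chi^p\bigr)
-H\,\cI\bigl[(F-1)\chi(j^{-1}\log r)^p\bigr].
\]
The first term is $O(j^{-1})$ by Taylor's formula, since $\int\chi^{p-1}\chi'=0$. By dominated convergence the right side tends to $-H\cI[F-1]<0$. Hence $C_*(s_\infty)<H/g(s_\infty)$, and (K3) forces $s_c<s_\infty$.
\end{proof}

\section{The sharp inequality with a dominant pole}\label{sec:sharp}

Let $2<p<n$ and $q\ge1/p'$. We compare the given weights with the borderline weights
\[
\tilde\mu_1=\frac1{p'},\qquad
\tilde\mu_\alpha=\frac{\mu_\alpha}{p(1-q)}\quad(\alpha\ge2),
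\]
which have the same vector $w$. Tildes denote the quantities of Section~\ref{sec:div} formed with $\tilde\mu$.

\subsection{Radial fields for the borderline weights}

In this section only, $t$, $\e$, and $\gamma$ refer to the vector
\[
M:=p'\tilde N=\theta+\frac{w}{p-1}:
\qquad t:=|M|,\quad \e:=M/t,\quad \gamma:=\e\cdot\theta.
\]
Set
\[
Q:=|w-\theta|^2,\quad J:=p'\,w\cdot(w-\theta),\quad
V:=\frac{\tr\Gamma}{1-q},\quad \tau:=\frac{(p-1)(1-q)}q\in(0,1].
\]
Then $N/q=(1-\tau)\theta+\tau M$. By \eqref{eq:var} and $1/q\le p'$,
\begin{equation}\label{eq:target}
\frac{r^pG}{q^{p-1}(1-q)}=\Bigl|\frac Nq\Bigr|^d\Bigl(Q+\frac Vq\Bigr)
\le(1-\tau+\tau t)^d(Q+p'V).
\end{equation}
With $k:=p-(p-1)t$, expansion gives
\begin{equation}\label{eq:QJ}
\begin{gathered}
Q=k^2+2p(p-1)t(1-\gamma),\\
J=p(1-t)k+p(2p-1)t(1-\gamma),\\
Q-J=pt\gamma-(p-1)t^2\le tk.
\end{gathered}
\end{equation}
The last line implies
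\begin{equation}\label{eq:exact}
1+t^dJ-\cB(t^dM)=t^dQ.
\end{equation}
Also $1+\frac2{p'}J=Q+|w|^2$ and $\frac2{p'}|M-\theta|=\frac2p|w|$. Hence \eqref{eq:Bquad} gives
\begin{equation}\label{eq:linear}
1+\frac2{p'}J-\cB(X)\ge Q\qquad\text{if }|X-\theta|\le\frac2{p'}|M-\theta|.
\end{equation}

Let $\varphi\in C^1[0,\infty)$ be nondecreasing, and define $\omega$ and $X$ by
\begin{equation}\label{eq:ode}
(n-2)\varphi-t\varphi'=(n-p)\omega,\qquad
X=\theta+\varphi(t)M-\varphi(1)\theta.
\end{equation}
Apply \eqref{eq:D2} to the weights $\tilde\mu$. Since $p\tilde E=w\cdot(w-\theta)+V$, we obtain
\begin{equation}\label{eq:radialV}
\cV[X]=1+\omega J-\cB(X)+p'\omega V+\frac{2p'}{h}t\varphi'\tilde T.
\end{equation}
The last term is nonnegative.

\subsection{Two endpoint fields}

For $p\ge3$, put $\Phi_0=1$ and $\Phi_1=t^d$. For $2<p<3$, put
\[
\Phi_0=\begin{cases}1,&t\le1,\\(1-d)t^d+dt^{d-1},&t\ge1,\end{cases}
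\qquad
\Phi_1=\begin{cases}1-\frac d2(1-t^2),&t\le1,\\t^d,&t\ge1.\end{cases}
\]
In both cases,
\begin{equation}\label{eq:majorant}
(1-\tau+\tau t)^d\le(1-\tau)\Phi_0+\tau\Phi_1.
\end{equation}
For $d\ge1$ this is convexity. For $d<1$ the left side is concave in $\tau$. If $t\ge1$, use its tangent at $\tau=1$. If $t\le1$, use its tangent at $\tau=0$ and $1-t\ge(1-t^2)/2$.

\begin{lemma}[Endpoint fields]\label{lem:fields}
There are $X_0,X_1\in C^1(\Omega;\R^n)$ such that
\[
\cV[X_j]\ge\Phi_j\,(Q+p'V),\qquad j=0,1.
\]
For $j=1$ the inequality is strict on a nonempty open set.
\end{lemma}

\begin{proof}
We use fields of the form \eqref{eq:ode}. By \eqref{eq:radialV}, it suffices to arrange that
\begin{equation}\label{eq:goal}
\omega\ge\Phi_j,\qquad 1+\omega J-\cB(X)\ge\Phi_jQ.
\end{equation}
For $j=1$ we shall have $\varphi=t^d$ on $t\ge1$. Since $t\to p'>1$ at infinity, the last term of \eqref{eq:radialV} then gives strictness.

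\emph{The case $p\ge3$.} For $j=1$, take $\varphi=\omega=t^d$ and use \eqref{eq:exact}. For $j=0$, take the constants $\omega=2/p'>1$ and $\varphi=\frac{n-p}{n-2}\omega$, and use \eqref{eq:linear}.

\emph{Profiles for $2<p<3$.} Let $\delta=0$ if $j=1$, and $\delta=d/p$ if $j=0$. Set
\[
\omega(t)=\begin{cases}1+\delta,&t\le1,\\(1-\delta)t^d+2\delta/t,&t\ge1,\end{cases}
\qquad
\varphi(t)=(n-p)\int_1^\infty\omega(t\sigma)\sigma^{1-n}\,d\sigma.
\]
Since $d(1-\delta)\ge2\delta$, both functions are nondecreasing. They satisfy \eqref{eq:ode}. With $\lambda=(n-p)/(n-1)<1$ and a constant $B\ge0$,
\[
\varphi(t)=\begin{cases}
\frac{n-p}{n-2}(1+\delta)+Bt^{n-2},&t\le1,\\
(1-\delta)t^d+2\delta\lambda/t,&t\ge1.
\end{cases}
\]
In particular, $\varphi\in C^1[0,\infty)$.

\emph{The field $X_1$.} Here $\omega\ge\Phi_1$ and $X=\varphi(t)M$. For $t\ge1$, \eqref{eq:goal} follows from \eqref{eq:exact}. For $t\le1$ we have $\omega=1$, and Bernoulli's inequality gives
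\[
t^d\le\varphi(t)=1-\frac d{n-2}(1-t^{n-2})\le1.
\]
By convexity of $\cB$, we need only check \eqref{eq:goal} with $X$ replaced by $M$ and by $t^dM$. Note that $1\le k\le k^2\le Q$. By \eqref{eq:Bquad} and \eqref{eq:QJ},
\[
1+J-\cB(M)\ge1+J-\frac p2|M-\theta|^2=Q-\frac d2(1-t^2)\ge\Phi_1Q.
\]
By \eqref{eq:exact} and \eqref{eq:QJ},
\[
1+J-\cB(t^dM)=Q-(1-t^d)(Q-J)\ge\bigl(1-t(1-t^d)\bigr)Q\ge\Phi_1Q.
\]
The last step uses $t(1-t^d)\le d\,t\log(1/t)\le\frac d2(1-t^2)$.

\emph{The field $X_0$ for $t\le1$.} Here $\omega=2/p'>1$. On the unit ball, the derivative of $M\mapsto\varphi(|M|)M$ is symmetric with eigenvalues $\varphi$ and $(t\varphi)'$. They are positive and at most $(t\varphi)'(1)=(1-\delta)(d+1)=2/p'$. Thus $|X-\theta|\le\frac2{p'}|M-\theta|$, and \eqref{eq:linear} applies.

\emph{The field $X_0$ for $t\ge1$.} Put $\sigma=t-1$. If $k>0$, then
\begin{equation}\label{eq:tk}
t^dk\le(1+d\sigma)(1-(d+1)\sigma)\le1-\sigma.
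\end{equation}
So $t^dk\le1$ for all $t\ge1$. We have
\[
\omega=\frac2pt^d+\frac{2d}{pt},\qquad
\Phi_0=\frac2pt^d+\frac dpt^{d-1}k,
\]
and hence $\omega\ge\Phi_0$. The field is the convex combination
\[
X=\frac2p\,t^dM+\frac dp\bigl(\theta+2\lambda(\e-\theta)\bigr).
\]
By \eqref{eq:Bquad}, $\cB(X)\le\frac2p\cB(t^dM)+4d(1-\gamma)$. Using \eqref{eq:exact} and then \eqref{eq:QJ}, we find
\begin{align*}
\frac{pt}{d}\bigl(1+\omega J-\cB(X)-\Phi_0Q\bigr)
&\ge t-t^dkQ+2J-4pt(1-\gamma)\\
&=\bigl[t-t^dk^3-2p\sigma k\bigr]\\
&\quad+2pt(1-\gamma)\bigl[2p-3-(p-1)t^dk\bigr].
\end{align*}
The second bracket is at least $p-2$. The first is positive if $k\le0$. If $k>0$, then $k=1-(p-1)\sigma$ and \eqref{eq:tk} bound it below by
\[
1+\sigma-(1-\sigma)k^2-2p\sigma k=(p-1)^2\sigma^2(1+\sigma)\ge0.
\]
This proves \eqref{eq:goal} in all cases.
\end{proof}

\subsection{Sharpness of the constant and of the range}

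\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply \eqref{eq:field} with $X_0$ and with $X_1$, and add the results with coefficients $1-\tau$ and $\tau$. By \eqref{eq:target}, \eqref{eq:majorant}, and Lemma~\ref{lem:fields}, this gives \eqref{eq:sharp}. Since $\tau>0$, a nonzero nonnegative weight in $C_c(\Omega)$ can be added to the right side. Thus the form is subcritical.

Near the origin the weight in \eqref{eq:sharp} is $Hr^{-p}(1+O(r))$. As $H$ is optimal for tests supported in any punctured ball, the constant is sharp. In terms of $W_{s_{\max}}$, the inequality says that $C_*(s_{\max})\ge H/g(s_{\max}q)\ge\Lambda(s_{\max})$. Non-attainment follows from (K1) and (K2).

Now let $q<1/p'$, and choose $q<\bar q<\min\{2q,1/p'\}$. Take $\mu_1=q$, $\mu_2=\bar q-q$, and further weights $\mu_3,\dots,\mu_m\le q$ with sum $1-\bar q$. Fix $a_1=0$ and $a_3,\dots,a_m$. Let $G_0$ be the weight obtained by placing $a_2$ at the origin. There
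\[
G_0\sim\bar q^{\,p-1}(1-\bar q)r^{-p},\qquad
\bar q^{\,p-1}(1-\bar q)>q^{p-1}(1-q).
\]
Hence some smooth $u$, compactly supported in a small punctured ball, violates \eqref{eq:sharp} with $G_0$ in place of $G$. As $a_2\to0$, $G\to G_0$ uniformly on its support. The violation therefore persists for small $a_2\ne0$.
\end{proof}

\section{Concentration and compactness phases}\label{sec:phases}

Let $2<p<n$, with arbitrary $q$. As in \cite[Remark~5.6]{JST}, we use convexity along the line of potentials that have the Hardy coefficient at the heaviest pole.

\subsection{The pole line}

Define
\[
D:=qG-(1-q)P,\qquad Z_\beta:=Hq^{-p}(P+\beta D),\qquad
\cJ:=\{\beta\in\R:\cQ_{Z_\beta}\ge0\}.
\]
The set $\cJ$ is a closed interval. By \eqref{eq:W},
\begin{equation}\label{eq:beta}
\frac H{g(sq)}W_s=Z_{\beta(s)},\qquad
\beta(s):=\Bigl(1-\frac{qs}{s_{\max}}\Bigr)^{-1}.
\end{equation}
The function $\beta$ increases strictly on $[0,s_{\max}/q)$, and
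\[
\beta(s_\infty)=\beta_\infty:=\frac{1-q^p}{1-q}<p,\qquad
\beta(h/q)=p,\qquad \beta(s_{\max})=\frac1{1-q}.
\]

\begin{lemma}[Location of the nonnegative interval]\label{lem:interval}
One has $\beta_\infty\notin\cJ$. The forms corresponding to $\beta=p$ and to $\beta=\beta_1:=\max\{p,1/(1-q)\}$ are nonnegative and subcritical.
\end{lemma}

\begin{proof}
Since $Z_{\beta_\infty}=Hg(s_\infty)^{-1}W_{s_\infty}$, the first assertion follows from Theorem~\ref{thm:sep} and (K3). In the notation of Section~\ref{sec:div}, \eqref{eq:D2} and \eqref{eq:V} give
\[
\cV[q^{1-p}t^dN]=H^{-1}r^pZ_p+\frac{2d}{h}q^{1-p}t^dT.
\]
The last term is nonnegative and is positive on an open set. Thus \eqref{eq:field} proves the assertion for $\beta=p$. If $\beta_1>p$, then $q>1/p'$ and $Z_{\beta_1}$ is the weight in \eqref{eq:sharp}, so Theorem~\ref{thm:sharp} applies.
\end{proof}

The point $\beta=p$ is available even when $h/q>s_{\max}$. Hence $\beta_*:=\min\cJ$ exists for all data and lies in $(\beta_\infty,p]$.

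\subsection{Criticality at the second transition}

We recall the ground-state alternative of Pinchover and Tintarev \cite[Theorem~1.6]{PT}. Suppose that $Z\in L^\infty_{\rm loc}(\Omega)$ and $\cQ_Z\ge0$ on $C_c^\infty(\Omega)$. Then either $\cQ_Z[u]\ge\int\varrho|u|^p$ with $\varrho$ continuous and strictly positive in $\Omega$, or there are $u_j\in C_c^\infty(\Omega)$ with $\cQ_Z[u_j]\to0$ that converge in $L^p_{\rm loc}(\Omega)$ to a positive $C^1$ solution of $-\Delta_pu=Zu^{p-1}$. This solution is the \emph{ground state}. The next proof adapts the anchored comparison of \cite[Proposition~5.4]{JST} to a critical pole.

\begin{proposition}[The lower endpoint is critical]\label{prop:critical}
The form $\cQ_{Z_{\beta_*}}$ is critical, and its ground state is not in $D^{1,p}$. Consequently, $\beta_*<p$.
\end{proposition}

\begin{proof}
Write $Z=Z_{\beta_*}$. Near $a_\alpha$, with $\rho=|x-a_\alpha|$ and $\lambda=\mu_\alpha/q$,
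\begin{align*}
Z&=H\bigl(\lambda^p+\beta_*\lambda^{p-1}(1-\lambda)\bigr)\rho^{-p}+O(\rho^{1-p}),\\
D&=\mu_\alpha^{p-1}(q-\mu_\alpha)\rho^{-p}+O(\rho^{1-p}).
\end{align*}
If $\lambda<1$, the leading coefficient of $Z$ is less than $H$, because $\beta_*\le p$. If $\lambda=1$, it equals $H$, but then $D=O(\rho^{1-p})$. At infinity, $D=O(r^{-p})$ and
\[
Z=Hq^{-p}\bigl(1-\beta_*(1-q)\bigr)r^{-p}+O(r^{-p-1}).
\]
This coefficient is less than $H$, because $\beta_*>\beta_\infty$.

Choose a smooth field $\mathbf F$ on $\Omega$ equal to $h^{p-1}r^{-p}x$ for large $r$, and to $h^{p-1}\rho^{-p}(1+\kappa\rho)(x-a_\alpha)$ near each pole. Its weight in \eqref{eq:field} is $Hr^{-p}$ near infinity and
\[
H\rho^{-p}\bigl(1+\kappa\rho/h+O(\kappa^2\rho^2)\bigr)
\]
near a pole. For a large fixed $\kappa$, this weight is at least $Z+\delta|D|$ outside a compact set $\mathcal K\subset\Omega$, with some $\delta>0$. Hence
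\begin{equation}\label{eq:anchor}
\delta\int|D||u|^p\le\cQ_Z[u]+C\int_{\mathcal K}|u|^p,\qquad u\in C_c^\infty(\Omega).
\end{equation}

In the first case of the ground-state alternative, \eqref{eq:anchor} would give $\cQ_Z[u]\ge\delta'\int|D||u|^p$ with $\delta'>0$. Then $\cJ$ would contain a neighborhood of its minimum, which is impossible. Thus there is a ground state. Its approximating sequence excludes every nonzero continuous improvement on $\R^n$, so the form is critical. By (K4) at $a_1$, the ground state is not in $D^{1,p}$. Finally, $\beta_*\ne p$ by Lemma~\ref{lem:interval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Define $s_*$ by $\beta(s_*)=\beta_*$. Then $s_\infty<s_*<h/q$. All assertions for $s\le s_\infty$ follow from Theorem~\ref{thm:sep}, (K2), and (K3).

Let $s_\infty<s\le s_{\max}$. Then $g(sq)>g(s)$. If $\mu_\alpha<q$, the function $s^{1-p}(g(sq)-g(s\mu_\alpha))$ is affine in $s$ and positive at $0$. It is also positive at $s_{\max}$, since $p>2$ and
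\[
q(1-q)-\mu_\alpha(1-\mu_\alpha)=(q-\mu_\alpha)(1-q-\mu_\alpha)\ge0.
\]
Thus $\Lambda(s)=H/g(sq)$, and exactly the poles of weight $q$ have this cost.

By \eqref{eq:beta} and (K1), $C_*(s)=\Lambda(s)$ if and only if $\beta(s)\in\cJ$. Since $\beta(s)\le\beta_1\in\cJ$, this happens exactly when $s\ge s_*$. Now (K2) gives (ii) and (iii). Proposition~\ref{prop:critical} treats $s=s_*$. For $s>s_*$, the optimal form is a convex combination of $\cQ_{Z_{\beta_*}}$ and $\cQ_{Z_{\beta_1}}$ in which the latter has a positive coefficient. It is therefore subcritical, which proves (iv).

If $q\ge1/p'$, then $s_*<h/q\le s_{\max}$. If $q<1/p'$, the examples in Theorem~\ref{thm:sharp} have $\beta(s_{\max})\notin\cJ$, and hence $s_*>s_{\max}$.
\end{proof}

\section{Necessity of the gap in the subquadratic range}\label{sec:sub}

The inner barrier in \cite[Lemma~4.6]{JST} has an interior maximum, near which its $p$-Laplacian is unbounded if $p<2$. We avoid this by prescribing the logarithmic derivative and keeping the barrier monotone. For the unperturbed Hardy potential in an exterior domain, the lower bound below is in \cite[Theorem~3.4]{LLM}. The comparison step is the argument of D\'iaz and Sa\'a \cite{DS}.

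\begin{lemma}[Monotone barriers at a critical end]\label{lem:barrier}
Let $1<p<2$ and $Z\ge0$. Let $u\in W^{1,p}_{\rm loc}(\R^n)$ be a positive weak solution of $-\Delta_pu=Zu^{p-1}\in L^1_{\rm loc}$. Suppose that, for some $C>0$,
\begin{enumerate}[(i)]
\item $Z\ge Hr^{-p}(1-Cr)$ near the origin, or
\item $Z\ge Hr^{-p}(1-C/r)$ near infinity.
\end{enumerate}
Then $u\ge c_0r^{-h}$ near that end, for some $c_0>0$. In particular, $u\notin D^{1,p}$.
\end{lemma}

\begin{proof}
Fix $R>0$, small in case (i) and large in case (ii). For a locally Lipschitz radial function $\eta\ge0$, put
\[
f(r)=\exp\Bigl(-h\int_R^r\eta(\sigma)^{1/(p-1)}\frac{d\sigma}\sigma\Bigr).
\]
Then $-|\nabla f|^{p-2}\nabla f=h^{p-1}r^{1-p}\eta f^{p-1}\theta$. Therefore, weakly and a.e.,
\begin{equation}\label{eq:riccati}
\frac{-\Delta_pf}{Hr^{-p}f^{p-1}}=1+\frac{r\eta'}h-\cB(\eta\theta)
\le1+\frac{r\eta'}h-\frac p2(\eta-1)^2,
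\end{equation}
by \eqref{eq:Bquad}. Let $\kappa=2/(ph)$, so that $\kappa/h=p\kappa^2/2$.

In case (i), take $0<\rho<R$ and
\[
\eta(r)=\Bigl(1-Chr-\frac{\kappa}{\log(r/\rho)}\Bigr)_+\quad(\rho<r\le R),
\qquad \eta(r)=0\quad(r\le\rho).
\]
Where $\eta>0$, the right side of \eqref{eq:riccati} is at most $1-Cr$. Almost everywhere on $\{\eta=0\}$ the left side vanishes. Thus $f$ is a bounded subsolution in $U=B_R$, constant near the origin.

In case (ii), take $\rho>R$ and
\[
\eta(r)=1+\frac{Ch}{r}+\frac{\kappa}{\log(\rho/r)}\quad(R\le r<\rho).
\]
The right side of \eqref{eq:riccati} is at most $1-C/r$. Thus $f$ is a subsolution in $U=\{R<r<\rho\}$, and $f(r)\to0$ as $r\uparrow\rho$.

By the weak Harnack inequality \cite{Tr}, $u$ has a positive essential infimum on every ball. Choose $c_1>0$, independent of $\rho$, with $u\ge2c_1$ a.e. on $B_{2R}$. Put $\phi=c_1f$. Then $\psi=(\phi^p-u^p)_+$ is a bounded $W^{1,p}$ function with compact support in $U$. Test the inequality for $\phi$ with $\psi/\phi^{p-1}$ and the equation for $u$ with $\psi/u^{p-1}$. Subtraction gives
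\begin{multline*}
\int_{U\cap\{\phi>u\}}\Bigl[|\nabla\phi|^p-|\nabla u|^{p-2}\nabla u\cdot\nabla\frac{\phi^p}{u^{p-1}}\Bigr]\\
+\int_{U\cap\{\phi>u\}}\Bigl[|\nabla u|^p-|\nabla\phi|^{p-2}\nabla\phi\cdot\nabla\frac{u^p}{\phi^{p-1}}\Bigr]\le0.
\end{multline*}
By Picone's identity \cite{AH}, each bracket is nonnegative and vanishes only where $\nabla\log(\phi/u)=0$. Hence $(\log(\phi/u))_+$ is constant in $U$. It has compact support, so $\phi\le u$.

Let $\rho\downarrow0$ in case (i) and $\rho\to\infty$ in case (ii). Then $\eta$ tends locally uniformly to $1-Chr$ or to $1+Ch/r$, respectively. The limiting $f$ is comparable to $r^{-h}$ at the corresponding end, which proves the lower bound. Since $r^{-h}$ is not in $L^{np/(n-p)}$ near either end, the Sobolev inequality excludes $u\in D^{1,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By (K1) and (K2), we need only exclude a minimizer when $p<2$ and $C_*=\Lambda$. If one existed, (K2) would give a positive solution $u\in D^{1,p}$ of $-\Delta_pu=\Lambda W_su^{p-1}$. Expanding \eqref{eq:W} gives
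\begin{align*}
W_s&=g(s\mu_\alpha)|x-a_\alpha|^{-p}+O(|x-a_\alpha|^{1-p})&&(x\to a_\alpha),\\
W_s&=g(s)|x|^{-p}+O(|x|^{-p-1})&&(|x|\to\infty).
\end{align*}
By the definition of $\Lambda$, the leading coefficient of $\Lambda W_s$ equals $H$ at one of these ends. After a translation, Lemma~\ref{lem:barrier} applies there and contradicts $u\in D^{1,p}$.
\end{proof}

\paragraph{Consequences and remaining questions}
For $p>2$, attainment and criticality are determined by the two numbers $s_c$ and $s_*$, and the best constant is explicit outside $(s_c,s_*)$. The explicit parameter $s_\infty$ has an extremizer for every configuration. When $q<(p-1)/p$, it would be interesting to have a geometric test for $s_*\le s_{\max}$. For $p<2$, Theorem~\ref{thm:gap} identifies non-attainment with $C_*=\Lambda$, but we do not determine the data for which this equality holds.

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto, Y.X. Huang, A Picone's identity for the $p$-Laplacian and applications, Nonlinear Anal. 32 (1998) 819--830.

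\bibitem{BFT} G. Barbatis, S. Filippas, A. Tertikas, A unified approach to improved $L^p$ Hardy inequalities with best constants, Trans. Amer. Math. Soc. 356 (2004) 2169--2196.

\bibitem{BDE} R. Bosi, J. Dolbeault, M.J. Esteban, Estimates for the optimal constants in multipolar Hardy inequalities for Schr\"odinger and Dirac operators, Commun. Pure Appl. Anal. 7 (2008) 533--562.

\bibitem{CR} C. Cazacu, T. Rugin\u{a}, Best constants in bipolar $L^p$-Hardy-type inequalities, arXiv:2211.11452.

\bibitem{CZ} C. Cazacu, E. Zuazua, Improved multipolar Hardy inequalities, in: Studies in Phase Space Analysis with Applications to PDEs, Birkh\"auser, 2013, pp. 35--52.

\bibitem{DPD} U. Das, Y. Pinchover, B. Devyver, On existence of minimizers for weighted $L^p$-Hardy inequalities on $C^{1,\gamma}$-domains with compact boundary, arXiv:2303.03527.

\bibitem{DS} J.I. D\'iaz, J.E. Sa\'a, Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987) 521--524.

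\bibitem{FMT} V. Felli, E.M. Marchini, S. Terracini, On Schr\"odinger operators with multipolar inverse-square potentials, J. Funct. Anal. 250 (2007) 265--316.

\bibitem{HY} X. Huang, D. Ye, First order Hardy inequalities revisited, arXiv:2109.05471.

\bibitem{JST} Y. Jin, S. Shen, L. Tang, Optimal multipolar $L^p$-Hardy inequalities: ground states, criticality and variational thresholds, arXiv:2610.00652.

\bibitem{JTYS} Y. Jin, L. Tang, C. Ye, S. Shen, Optimal Hardy inequalities associated with multipolar Schr\"odinger operators, arXiv:2107.05785.

\bibitem{LP} P.D. Lamberti, Y. Pinchover, $L^p$ Hardy inequality on $C^{1,\gamma}$ domains, arXiv:1611.00563.

\bibitem{LLM} V. Liskevich, S. Lyakhova, V. Moroz, Positive solutions to nonlinear $p$-Laplace equations with Hardy potential in exterior domains, J. Differential Equations 232 (2007) 212--252.

\bibitem{MMP} M. Marcus, V.J. Mizel, Y. Pinchover, On the best constant for Hardy's inequality in $\R^n$, Trans. Amer. Math. Soc. 350 (1998) 3237--3255.

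\bibitem{MS} M. Marcus, I. Shafrir, An eigenvalue problem related to Hardy's $L^p$ inequality, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000) 581--604.

\bibitem{PT} Y. Pinchover, K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, Calc. Var. Partial Differential Equations 28 (2007) 179--201.

\bibitem{PS} P. Pucci, J. Serrin, A general variational identity, Indiana Univ. Math. J. 35 (1986) 681--703.

\bibitem{Tr} N.S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967) 721--747.

\end{thebibliography}

\end{document}
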